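\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lgd}{\mathfrak{lgd}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
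\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cs}{cs}

\begin{document}

\title[Locally Generated Derivations and Coarse Homology]{The Homology of Locally Generated Derivations over an Arbitrary Proper Discrete Metric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higson and Kato computed the homology of the Lie algebra of locally generated derivations of the lattice $\Z^n$. We compute it for every proper discrete metric space, without assuming bounded geometry or finite dimension. The answer involves coarse homology with coefficients in the K\"ahler forms of $\C$ over $\Q$. It reduces to ordinary coarse homology exactly when all the coarse homology groups have at most countable dimension.
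\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a proper discrete metric space, that is, one whose balls are finite. Given $\alpha\colon X\to\N$, place $\alpha(x)$ copies of $M_2(\C)$ at each point $x$, and let $A_\alpha(X)$ be the algebraic tensor product of all of them. The derivations $\sum_{x}\ad_{H_x}$ of $A_\alpha(X)$, with $H_x$ supported within a uniformly bounded distance of $x$, form a Lie algebra $\lgd_\alpha(X)$. Its direct limit over $\alpha$ is the Lie algebra $\lgd(X)$ of \emph{locally generated derivations}. Higson and Kato \cite{HK26} introduced it, and proved that
\[
\Prim\bigl(H_p(\lgd(\Z^n),\C)\bigr)=
\begin{cases}\C& p=n{+}3,\,n{+}5,\,n{+}7,\dots\\ 0&\text{otherwise.}\end{cases}
\]
They interpret this as saying that $\lgd(X)$ sees the usual homological invariants of coarse geometry.

We shall compute the homology of $\lgd(X)$ for every $X$. To state the result, write $HX_n(X;V)$ for coarse homology with coefficients in a rational vector space $V$, and $(\Omega^*,d)$ for the algebraic de Rham complex of the field $\C$ over $\Q$. Then $HX_n(X;\Omega^*)$ is a differential graded $\Omega^*$-module, and the quotients
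\[
\cD^q_n=HX_n(X;\Omega^q)\big/\,\Omega^1\wedge HX_n(X;\Omega^{q-1})
\]
form a cochain complex $\cD_n$ of complex vector spaces, with $\cD_n^0=HX_n(X;\C)$.

\begin{theorem*}[See Theorem~\ref{thm-main} below]
For every proper discrete metric space $X$, the homology $H_*(\lgd(X),\C)$ is the graded symmetric coalgebra on its primitive part, and
\[
\Prim\bigl(H_p(\lgd(X),\C)\bigr)\cong
\bigoplus_{\substack{n\ge0,\ j\ge1\\ n+j=p-1}}
\Bigl(\frac{\cD_n^j}{d\cD_n^{j-1}}\oplus H^{j-2}(\cD_n)\oplus H^{j-4}(\cD_n)\oplus\cdots\Bigr).
\]
\end{theorem*}

For a lattice, the spaces $\cD_n^q$ with $q>0$ vanish, and we recover the theorem of Higson and Kato. In general, discarding these spaces gives a map
\[
\chi\colon\Prim\bigl(H_p(\lgd(X),\C)\bigr)\longrightarrow HX_{p-3}(X;\C)\oplus HX_{p-5}(X;\C)\oplus\cdots .
\]
The lattice case suggests that $\chi$ should always be an isomorphism. This is false, and we can say exactly when it holds.

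\begin{theorem*}[See Theorem~\ref{thm-comparison} below]
The map $\chi$ is an isomorphism in all degrees if and only if every $HX_n(X;\C)$ has at most countable dimension. If $\C$ is replaced throughout by a field of finite transcendence degree over $\Q$, then $\chi$ is an isomorphism for every $X$.
\end{theorem*}

For instance, the fundamental group of a closed aspherical smooth $n$-manifold gives the same answer as $\Z^n$. For the free group on two generators, $H_3(\lgd(X),\C)$ is nonzero although $HX_0(X;\C)=0$.

There is related work on other invariants of spin systems. Kapustin and Sopenko \cite{KS22} resolve a completed Lie algebra of derivations by a complex of local chains, and obtain invariants of gapped states by descent. Our construction in Section~\ref{sec-character} is in the same spirit. For groups of automorphisms, Ji and Yang \cite{JY26} proved a delooping theorem for quantum cellular automata, and Ludewig \cite{Lud26} placed these automata in a coarse homology theory. As far as we know, the homology of $\lgd(X)$ has previously been studied only in \cite{HK26}.

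The proof in \cite{HK26} cuts $\Z^n$ into half-spaces and applies an Eilenberg swindle. A general space cannot be cut up in this way, so we shall proceed differently. In Section~\ref{sec-character} we write down a chain map from Lie algebra chains to coarse chains, using the Chern--Simons forms of the cumulants of the trace. In Section~\ref{sec-products} we show that it computes the homology of an infinite product of matrix algebras. This step rests on theorems of Loday--Quillen and Tsygan, Goodwillie, and Carlsson, and it is where the differential forms come from. The remaining two steps reduce the general case to that of a product. In Section~\ref{sec-automorphisms} we show that permuting the tensor factors at each point acts trivially on homology, a fact that is proved in \cite{HK26} under the hypothesis of bounded geometry. In Section~\ref{sec-subdivision} we use these permutations to subdivide an arbitrary chain into chains that are carried by uniformly bounded, disjoint clusters.

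\section{Locally generated derivations and coarse chains}

From now on $k$ is any field of characteristic zero, and $\Omega^*=\Omega^*_{k/\Q}$. Lie algebras and tensor products are over $k$ unless we indicate otherwise. A \emph{space} is a nonempty set with a pseudometric whose balls are finite. It will be convenient to allow distinct points at distance zero.

\subsection{Decomposition of a derivation}
We follow the notation of \cite{HK26}. Put $A_n=M_2(k)^{\otimes n}$, and embed $A_n$ in $A_{n+1}$ by $a\mapsto a\otimes1$. For $\alpha\colon X\to\N$ and finite $U\subseteq X$, put $A_\alpha(U)=\bigotimes_{x\in U}A_{\alpha(x)}$, and let $A_\alpha(X)$ be the union of these algebras. Then $\lgd_\alpha(X)$ and $\lgd(X)=\varinjlim_\alpha\lgd_\alpha(X)$ are defined as in the introduction.

Denote by $\tau$ the normalized trace on any matrix algebra. For finite nonempty $S\subseteq X$, set
\[
A_\alpha^\circ(S)=\bigotimes_{x\in S}\ker\bigl(\tau\colon A_{\alpha(x)}\to k\bigr).
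\]
The traceless part of $A_\alpha(U)$ is the direct sum of the $A^\circ_\alpha(S)$ with $S\subseteq U$.

\begin{lemma}\label{lem-decomposition}
The map $(H_S)\mapsto\sum_S\ad_{H_S}$ is an isomorphism
\[
\bigcup_{R>0}\ \prod_{\diam S\le R}A^\circ_\alpha(S)\stackrel\cong\longrightarrow\lgd_\alpha(X).
\]
\end{lemma}

\begin{proof}
Choose a point in each $S$. Grouping the terms according to this point shows that the sum is locally generated. Decomposing each $H_x$ into its components shows that the map is surjective. If $\sum_S\ad_{H_S}=0$, then for each $x$ the finite sum $\sum_{S\ni x}H_S$ commutes with $A_{\alpha(x)}$. It is therefore supported away from $x$, and so each of its terms is zero.
\end{proof}

The bracket is computed term by term. The commutator $[H_S,H_{S'}]$ is a traceless element of $A_\alpha(S\cup S')$, and it vanishes if $S$ and $S'$ are disjoint. An injective isometry $X\to X'$ induces a Lie algebra morphism $\lgd(X)\to\lgd(X')$.

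\subsection{Coarse chains with differential form coefficients}
Let $V$ be a rational vector space. Denote by $CX_n(X;V)$ the space of possibly infinite sums of tuples $(x_0,\dots,x_n)$, with coefficients in $V$, in which the tuples have uniformly bounded diameter. With the simplicial boundary, this complex computes the coarse homology $HX_*(X;V)$.

If $N^*$ is a differential graded $\Omega^*$-module, then we write
\[
\overline{N}{}^{\,q}=N^q\big/\,\Omega^1\wedge N^{q-1},
\]
where the denominator consists of \emph{finite} sums of products. The differential of $N^*$ induces a $k$-linear differential on this quotient. We shall use the three examples
\[
\cC_n(X)=\overline{CX_n(X;\Omega^*)},\qquad
\cD_n(X)=\overline{HX_n(X;\Omega^*)},\qquad
\cE(I)=\overline{\textstyle\prod_{I}\Omega^*}.
\]
Here $I$ is a set, and chains and products are formed separately in each degree $q$. The last example is a commutative differential graded $k$-algebra.

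Let $N$ be a cochain complex in nonnegative degrees, and let $m\ge1$. Denote by $N\langle m\rangle$ the chain complex obtained from $N/N^{\ge m}$ by placing $N^q$ in degree $2m-1-q$. Put
\begin{equation}\label{eq-hc}
HC_j(N)=\bigoplus_{m\ge1}H_{j+1}(N\langle m\rangle)
=\frac{N^j}{dN^{j-1}}\oplus H^{j-2}(N)\oplus H^{j-4}(N)\oplus\cdots.
\end{equation}
The term $m=1$ accounts for all of $HC_0(N)$, and for nothing else.

\begin{definition}
For a space $X$, let
\[
P(X)=\bigoplus_{m\ge2}\Tot\bigl(\cC_*(X)\langle m\rangle\bigr).
\]
Thus the $m$'th summand contains $\cC^q_n(X)$ in degree $n+2m-1-q$, for $q<m$.
\end{definition}

\begin{lemma}\label{lem-homology-of-p}
There are natural isomorphisms
\[
H_p(P(X))\cong\bigoplus_{\substack{n\ge0,\ j\ge1\\ n+j=p-1}}HC_j(\cD_n(X)).
\]
\end{lemma}

\begin{proof}
Let $C^*_R$ be the complex of finitely supported rational cochains on the tuples of diameter at most $R$, and let $H^*_R$ be its cohomology. Then $CX_*(X;V)=\varinjlim_R\Hom_\Q(C_R^*,V)$, and so
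\begin{equation}\label{eq-hx-as-limit}
HX_n(X;V)=\varinjlim_R\Hom_\Q(H^n_R,V).
\end{equation}
There is a homotopy equivalence between $C^*_R$ and $H^*_R$ that induces the identity on cohomology, and it is natural up to homotopy. Apply to it the additive functor $U\mapsto\overline{\Hom_\Q(U,\Omega^*)}\langle m\rangle$, take the homology of the total complex, and pass to the limit over $R$. We find that the $m$'th summand of $H_p(P(X))$ is $\bigoplus_nH_{p-n}(\cD_n(X)\langle m\rangle)$. Now use \eqref{eq-hc}.
\end{proof}

\subsection{Coalgebras}
The Chevalley--Eilenberg complex $C_*(\fg)=\Lambda^*\fg$ of a Lie algebra is a connected cocommutative differential graded coalgebra. Its homology is $H_*(\fg)=H_*(\fg,k)$.

If $P$ is a complex in positive degrees, then the graded symmetric coalgebra $\Sym(P)$ is cofree among such coalgebras. So a chain map $C_*(\fg)\to P$ lifts uniquely to a morphism of differential graded coalgebras $C_*(\fg)\to\Sym(P)$, which we call its \emph{exponential}. We have $H_*(\Sym(P))=\Sym(H_*(P))$, with primitive part $H_*(P)$. A coalgebra morphism $\Sym(V)\to\Sym(V')$ that is bijective on primitive elements is an isomorphism, as one sees by filtering by word length.

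\section{The character map}\label{sec-character}

In this section we shall construct a chain map from $C_*(\lgd(X))$ to $P(X)$. Signs that depend only on degrees play no role, and we shall mostly suppress them.

\subsection{Chern--Simons forms}\label{sec-weil}
Let $\fh$ be a finite-dimensional Lie algebra over $\Q$. Its Weil algebra $W(\fh)=\Lambda\fh^*\otimes_\Q S\fh^*$, with differential $D$, is the free commutative differential graded algebra on an $\fh$-valued element $\theta$ of degree one. In particular it is acyclic in positive degrees. The symmetric factor is generated by the curvature $\Theta=D\theta+\frac12[\theta,\theta]$. An invariant polynomial $f$ of degree $m\ge1$ has the Chern--Simons form \cite{CS74}
\[
\cs(f)=m\int_0^1f(\theta,\Theta_t,\dots,\Theta_t)\,dt,\qquad
\Theta_t=t\Theta+\tfrac12(t^2-t)[\theta,\theta].
\]
It satisfies $D\cs(f)=f(\Theta)$. It is linear in $f$, and natural for Lie algebra morphisms.

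Let $\cO$ be a commutative $\Q$-algebra, and regard $\fh_\cO=\fh\otimes_\Q\cO$ as a Lie algebra over $\Q$. Then
\[
\Hom_\Q\bigl(\Lambda^*_\Q\fh_\cO,\ \Omega^*_{\cO/\Q}\bigr)
\]
is a commutative differential graded algebra, whose differential combines the Chevalley--Eilenberg and de Rham differentials. The identity map of $\fh_\cO$ is an $\fh$-valued element of degree one, and it satisfies the Maurer--Cartan equation for the first of these. So there is a morphism from $W(\fh)$ to this algebra that sends $\theta$ to $a\mapsto a$ and $\Theta$ to $a\mapsto da$. It maps $\Lambda^{p-q}\fh^*\otimes S^q\fh^*$ to alternating cochains of the form
\begin{equation}\label{eq-elementary}
(h_1\otimes b_1)\wedge\dots\wedge(h_p\otimes b_p)\longmapsto
\sum_{|J|=q}\psi_J(h_1,\dots,h_p)\prod_{j\notin J}b_j\bigwedge_{j\in J}db_j,
\end{equation}
where $J\subseteq\{1,\dots,p\}$ and the $\psi_J$ are rational multilinear forms.

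When $\cO$ is a polynomial ring in infinitely many variables, this is a bijection onto all alternating cochains of the form \eqref{eq-elementary}. Indeed, taking the $b_j$ to be distinct variables, we see that such a cochain amounts to a single $\psi_J$ that is symmetric in the arguments indexed by $J$ and alternating in the others.

An element $\eta\in W^{2m-1}(\fh)$ with $D\eta\in S^m\fh^*$ thus defines a chain map
\[
\Lambda^*_\Q\fh_\cO\longrightarrow\Omega_{\cO/\Q}\langle m\rangle
\]
for every $\cO$. Conversely, every such family of chain maps that is given by formulas \eqref{eq-elementary} arises from a unique $\eta$ of this kind. If $D\eta=D\eta'$, then the two chain maps are homotopic, by a homotopy that comes from $W^{2m-2}(\fh)$.

Finally, take $\cO=k$ and $\lambda\in k$. Every cochain $c$ of the form \eqref{eq-elementary} satisfies
\begin{equation}\label{eq-almost-linear}
c(\lambda a_1\wedge a_2\wedge\dots\wedge a_p)-\lambda\,c(a_1\wedge\dots\wedge a_p)\in d\lambda\wedge\Omega^*.
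\end{equation}

\subsection{Cumulants}
On a matrix algebra, define invariant polynomials $\tau_m$ and $\kappa_m$ by
\[
\tau_m(a)=\tau(a^m),\qquad\log\tau(e^{ta})=\sum_{m\ge1}\kappa_m(a)\frac{t^m}{m!}.
\]
The difference $\kappa_m-\tau_m$ is a polynomial in $\tau_1,\dots,\tau_{m-1}$ without constant or linear terms, and this polynomial does not depend on the size of the matrices. The reason to prefer $\kappa_m$ to $\tau_m$ is the identity
\begin{equation}\label{eq-additivity}
\kappa_m(a\otimes1+1\otimes a')=\kappa_m(a)+\kappa_m(a').
\end{equation}
By naturality, the forms $\cs(\kappa_m)$ for the algebras $A_\alpha(U)$ fit together to give chain maps
\[
c_m\colon\Lambda^*_\Q A_\alpha(X)\longrightarrow\Omega\langle m\rangle,
\]
and these are compatible with increasing $\alpha$.

A \emph{monomial} is an element $\xi=H_1\wedge\dots\wedge H_p$ with $p\ge1$ and $H_j\in A_\alpha^\circ(S_j)$. Its \emph{support} is $S_1\cup\dots\cup S_p$. It is \emph{disconnected} if its factors can be divided into two monomials with disjoint supports $U'$ and $U''$, and \emph{connected} otherwise.

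\begin{lemma}\label{lem-disconnected}
If $\xi$ is disconnected, then $c_m(\xi)=0$, and the boundary $\partial\xi$ is a sum of disconnected monomials.
\end{lemma}

\begin{proof}
By \eqref{eq-additivity} and naturality, the pullback of $c_m$ to $A_\alpha(U')\times A_\alpha(U'')$ is a sum of two cochains, each pulled back from one of the factors. Both vanish on $\xi$. The second assertion follows from $\partial(\xi'\wedge\xi'')=\partial\xi'\wedge\xi''\pm\xi'\wedge\partial\xi''$ and the fact that $\partial$ vanishes in degree one.
\end{proof}

\subsection{Lifting to coarse chains}\label{sec-lifting}
For a finite nonempty set $U$, let $\Delta_*(U)$ be the rational chain complex of all tuples in $U$. Let $\varepsilon$ be its augmentation, let $v_U\in\Delta_0(U)$ be the average of the points of $U$, and put
\[
s_U(x_0,\dots,x_n)=\frac1{|U|}\sum_{x\in U}(x,x_0,\dots,x_n).
\]
Then $\partial s_U+s_U\partial=1-v_U\varepsilon$, both on $\Delta_*(U)$ and on the total complex $\Delta_*(U)\otimes_\Q\Omega\langle m\rangle$.

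For a monomial $\xi$ with support $U$, define $\phi_m(\xi)\in\Delta_*(U)\otimes_\Q\Omega\langle m\rangle$ by induction on the degree, starting with $\phi_m=0$ in degree zero:
\[
\phi_m(\xi)=
\begin{cases}
v_U\otimes c_m(\xi)+s_U\,\phi_m(\partial\xi)&\text{if $\xi$ is connected,}\\
0&\text{otherwise.}
\end{cases}
\]
This is alternating and $\Q$-multilinear in the $H_j$.

\begin{lemma}\label{lem-phi}
We have $\varepsilon\phi_m=c_m$ and $\partial\phi_m=\phi_m\partial$.
\end{lemma}

\begin{proof}
On disconnected monomials this is Lemma~\ref{lem-disconnected}. On a connected monomial the first identity is clear, and by induction
\[
\partial\phi_m(\xi)=v_U\otimes c_m(\partial\xi)+(1-v_U\varepsilon-s_U\partial)\,\phi_m(\partial\xi)=\phi_m(\partial\xi).\qedhere
\]
\end{proof}

Now let $\delta_j=\sum_S\ad_{H_{j,S}}$, for $j=1,\dots,p$, be elements of $\lgd_\alpha(X)$ whose terms have diameter at most $R$. Put
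\[
\phi_m(\delta_1\wedge\dots\wedge\delta_p)=\sum_{S_1,\dots,S_p}\phi_m(H_{1,S_1}\wedge\dots\wedge H_{p,S_p}).
\]
Only connected monomials contribute, and their supports have diameter at most $pR$. So the sum is locally finite, and it defines a coarse chain. When one expands $\phi_m\partial(\delta_1\wedge\dots\wedge\delta_p)$, the nonzero terms again come only from connected families $S_1,\dots,S_p$. The sum may therefore be rearranged, and Lemma~\ref{lem-phi} shows that $\phi_m$ is a chain map.

The inductive definition shows that \eqref{eq-almost-linear} holds for each coefficient of $\phi_m$. A coarse chain with coefficients in $d\lambda\wedge\Omega^*$ is the product of $d\lambda$ with a coarse chain. So after passing to $\cC_*(X)$, the maps $\phi_m$ become $k$-multilinear.

\begin{definition}
Let $\phi=(\phi_m)_{m\ge2}\colon C_*(\lgd(X))\to P(X)$. The \emph{character map}
\[
\Phi\colon C_*(\lgd(X))\longrightarrow\Sym(P(X))
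\]
is the exponential of $\phi$. It is natural for injective isometries.
\end{definition}

\section{Infinite products of matrix algebras}\label{sec-products}

Let $I$ be a set. Put $\cM_\alpha=\prod_{i\in I}A_{\alpha(i)}$ and $\cM=\varinjlim_\alpha\cM_\alpha$, and let $\mathfrak s(I)\subseteq\cM$ be the Lie subalgebra of families of traceless matrices. Applying $c_m$ in each coordinate, and using \eqref{eq-almost-linear}, we obtain $k$-linear chain maps $c_m\colon C_*(\cM)\to\cE(I)\langle m\rangle$. Our goal in this section is the following result.

\begin{theorem}\label{thm-products}
The exponential of $(c_m)_{m\ge2}$ is a quasi-isomorphism
\[
C_*(\mathfrak s(I))\longrightarrow\Sym\Bigl(\bigoplus_{m\ge2}\cE(I)\langle m\rangle\Bigr).
\]
\end{theorem}

\subsection{Preliminaries}
We refer to \cite{Lod98} for Hochschild and cyclic homology. We shall need three substantial theorems.
\begin{enumerate}[\rm (i)]
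\item For any family of exact categories $\mathcal N_i$, the map $K_n(\prod_i\mathcal N_i)\to\prod_iK_n(\mathcal N_i)$ is an isomorphism. See Carlsson \cite{Car95} and Kasprowski--Winges \cite[Thm.~1.2]{KW20}.

\item If $J$ is a nilpotent ideal in a unital $\Q$-algebra $A$, then there is a natural isomorphism $K_{n+1}(A,J)\cong HC_n(A,J)$, with cyclic homology taken over $\Q$. This is Goodwillie's theorem \cite{Goo86}, together with the fact that the left side is a rational vector space \cite{Wei82}.

\item For a unital $k$-algebra $A$, the formula
\[
\vartheta(a_0\wedge\dots\wedge a_n)=\sum_{\sigma\in\Sigma_n}\operatorname{sign}(\sigma)\,a_0\otimes a_{\sigma(1)}\otimes\dots\otimes a_{\sigma(n)}
\]
defines a chain map from the Chevalley--Eilenberg complex of $A$ to Connes' complex $C^\lambda_{*-1}(A)$. If $A=M_N(A')$, then its exponential induces an isomorphism $H_*(A)\to\Sym(HC_{*-1}(A))$ in degrees less than $N$. This is the Loday--Quillen--Tsygan theorem with its stable range \cite{LQ84,Tsy83}; see \cite[Sec.~10.2--10.3]{Lod98}.
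\end{enumerate}

\subsection{Hochschild homology}
Define a map on Hochschild chains, coordinate by coordinate, by
\[
\mu(a_0\otimes\dots\otimes a_q)=\frac1{q!}\,\tau(a_0\,da_1\cdots da_q).
\]
The first half of the following proof establishes a special case of a theorem of C\'ordova Fedeli on Hochschild homology and products of additive categories; see \cite{Cor23} and \cite[Sec.~7]{Efi25}.

\begin{lemma}\label{lem-hh-over-q}
The map $\mu\colon HH_q(\cM/\Q)\to\prod_I\Omega^q$ is an isomorphism.
\end{lemma}

\begin{proof}
In this proof Hochschild homology is taken over $\Q$. Besides the unital maps $\iota\colon\cM_\alpha\to\cM_{\alpha+\gamma}$, there are the corner maps $j(a)=a\otimes e$, where each coordinate of $e\in\cM_\gamma$ is $e_{11}\otimes\dots\otimes e_{11}$. For a functor $T$ on unital $\Q$-algebras and not necessarily unital morphisms, consider the map
\begin{equation}\label{eq-product-comparison}
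\varinjlim_\alpha T(\cM_\alpha)\longrightarrow\prod_I\,\varinjlim_nT(A_n),
\end{equation}
where the limits are taken along corner maps.

Let $k'=k[t]/(t^2)$, and let $\mathcal N$ be the category of finitely generated projective $k'$-modules. The ring $\cM_\alpha[t]/(t^2)$ is the endomorphism ring of a family of free modules in $\prod_I\mathcal N$. This category is idempotent complete, and each of its objects is a summand of such a family for some $\alpha$. So by (i), the map \eqref{eq-product-comparison} is an isomorphism for $T(A)=K_{q+1}(A[t]/(t^2))$.

The part of $C_*^\lambda(A[t]/(t^2))$ of degree one in $t$ is the Hochschild complex of $A$. So by (ii), $HH_q$ is a natural retract of $T$. The retraction is also natural for a nonunital morphism $f\colon A\to A'$. Indeed both functors preserve finite products, and $f$ is the first component of the unital morphism $A\times\Q\to A'$ given by $(a,r)\mapsto f(a)+r(1-f(1))$. Hence \eqref{eq-product-comparison} is an isomorphism for $HH_q$. By Morita invariance and the Hochschild--Kostant--Rosenberg theorem, its target is identified with $\prod_I\Omega^q$ by the formula for $\mu$, with the unnormalized trace in place of $\tau$.

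It remains to compare $\iota$ with $j$. Consider the external product
\[
HH_q(\cM_\alpha)\otimes_\Q HH_0(\cM_\gamma)\longrightarrow HH_q(\cM_{\alpha+\gamma}).
\]
It satisfies $z\times[1]=\iota_*z$ and $z\times[e]=j_*z$; the second identity can be checked in $\cM_\alpha\otimes_\Q(\Q\times\Q)$. Every traceless diagonal matrix has the form $sus^{-1}-u=[su,s^{-1}]$, with $u$ diagonal and $s$ a cyclic permutation matrix. So $1-2^\gamma e$ is a commutator in $\cM_\gamma$, and therefore $\iota_*=2^\gamma j_*$, where $2^\gamma\in\Q^I$ acts through the center. It follows that the maps $z\mapsto2^{-\alpha}z$ identify the direct system formed with $\iota_*$ and the one formed with $j_*$. They convert the unnormalized trace into $\tau$, and this proves the lemma.
\end{proof}

\begin{lemma}\label{lem-hh-over-k}
The map $\mu\colon HH_q(\cM/k)\to\cE^q(I)$ is an isomorphism.
\end{lemma}

\begin{proof}
The Hochschild complex of $\cM$ over $\Q$ is a simplicial module over that of $k$, and it is free in each degree. Its tensor product with $k$ over this simplicial ring is the Hochschild complex of $\cM$ over $k$. The map $\mu$ takes shuffle products to wedge products. So by Lemma~\ref{lem-hh-over-q}, the K\"unneth spectral sequence \cite[II.6, Thm.~6]{Qui67} takes the form
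\[
\Tor^{\Omega^*}_*\bigl(\textstyle\prod_I\Omega^*,\,k\bigr)\ \Rightarrow\ HH_*(\cM/k).
\]
If $\Omega^1=V\oplus V'$ with $V$ finite-dimensional over $k$, then $\prod_I\Omega^*=\Lambda V\otimes\prod_I\Lambda V'$ is free over $\Lambda V$. As $\Omega^*$ is the directed union of the algebras $\Lambda V$, the higher $\Tor$ groups vanish. What remains is $\Tor_0=\cE(I)$.
\end{proof}

\subsection{Lie algebra homology}

\begin{proof}[Proof of Theorem~\ref{thm-products}]
Write $\cE=\cE(I)$, and let $\mathcal B(A)$ be the total complex of the $(b,B)$-bicomplex of a unital algebra $A$. Since $\mu b=0$ and $\mu B=d\mu$, Lemma~\ref{lem-hh-over-k} gives a quasi-isomorphism
\[
\mu\colon\mathcal B_{*-1}(\cM)\longrightarrow\bigoplus_{m\ge1}\cE\langle m\rangle.
\]

The projection $\mathcal B(A)\to C^\lambda(A)$ is a surjective quasi-isomorphism. Because of this, $\vartheta$ lifts to a chain map $\tilde\vartheta$ into $\mathcal B_{*-1}(A)$ that is given by multilinear formulas with rational coefficients, independent of $A$. To construct it in degree $p$, given the lower degrees, take $A=\Q\langle x_1,\dots,x_p\rangle$. Choose a lift of $\vartheta(x_1\wedge\dots\wedge x_p)$ with the required boundary, take its multilinear part, and antisymmetrize.

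If $\alpha\ge r$, then $\cM_\alpha=M_{2^r}(\cM_{\alpha-r})$. So by (iii), $H_*(\cM)$ is a symmetric coalgebra, and $\mu\tilde\vartheta$ maps its primitive part isomorphically onto $\bigoplus_mH_*(\cE\langle m\rangle)$. We claim that on primitive classes, the $m$'th component $\eta_m$ of $\mu\tilde\vartheta$ agrees with $\pm c_m/m!$.

The formula for $\eta_m$ defines a chain map for $M_N(\cO)$, for every $N$ and $\cO$, and it has the form \eqref{eq-elementary}. By Section~\ref{sec-weil} it is an element of $W^{2m-1}(\gl_N)$. Its differential is obtained by applying $d$ to its value on $m$-chains, which gives
\[
a_0\wedge\dots\wedge a_{m-1}\longmapsto\frac{\pm1}{(m-1)!}\sum_{\sigma\in\Sigma_{m-1}}\operatorname{sign}(\sigma)\,\tau\bigl(da_0\,da_{\sigma(1)}\cdots da_{\sigma(m-1)}\bigr).
\]
Here the choice of lift is immaterial, because $\tau(da_0\cdots da_{m-1})$ is defined on $C^\lambda_{m-1}$. Thus $D\eta_m=\pm\tau_m(\Theta)/m!$.

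Write $\kappa_m=\tau_m+\sum_lf_lg_l$, where $f_l$ and $g_l$ are homogeneous invariant polynomials of positive degree, given by formulas in the $\tau_i$ that are independent of $N$. Then
\[
\cs(\kappa_m)\qquad\text{and}\qquad\pm m!\,\eta_m+\sum_l\cs(f_l)\,g_l(\Theta)
\]
have the same differential. They therefore define homotopic maps from each $C_*(\cM_\alpha)$ to $\cE\langle m\rangle$. The homotopy is chosen in each coordinate, and it is $k$-linear by \eqref{eq-almost-linear}. If $f$ and $g$ have degrees $r$ and $m-r$, then the map defined by $\cs(f)g(\Theta)$ is the composition of chain maps
\[
C_*(\cM)\longrightarrow C_*(\cM)\otimes C_*(\cM)
\xrightarrow{\ \cs(f)\otimes g(\Theta)\ }
(\cE/\cE^{\ge r})\otimes\cE^{\ge m-r}\longrightarrow\cE/\cE^{\ge m},
\]
in which the first arrow is the coproduct. Both $\cs(f)$ and $g(\Theta)$ vanish on $C_0(\cM)$, so this composition annihilates primitive classes. The claim follows.

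We conclude that the exponential of $(c_m)_{m\ge1}$ is a quasi-isomorphism on $C_*(\cM)$. Now $\cM=k^I\times\mathfrak s(I)$ as a Lie algebra. The polynomial $\kappa_1=\tau$ is pulled back from the scalars, while $\kappa_m$ for $m\ge2$ is pulled back from the traceless matrices. So our quasi-isomorphism is the tensor product of an isomorphism $\Lambda^*(k^I)\to\Sym(\cE\langle1\rangle)$ with the map in the theorem. The latter is therefore a quasi-isomorphism, too.
\end{proof}

\section{Some endomorphisms that act trivially on homology}\label{sec-automorphisms}

Here we shall show that rearranging the tensor factors at each point has no effect on $H_*(\lgd(X))$. In \cite{HK26} this is proved by integrating locally nilpotent inner derivations. Local nilpotence requires bounded geometry, so we need another argument. Ours is an adaptation of the diagonal trick from the stable homology of general linear groups; compare \cite{Qui76,Bet89}.

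\subsection{A vanishing lemma}
Fix $X$ and $\alpha$. For a finite-dimensional vector space $E$, consider the ungraded algebras $A_{\alpha(x)}\otimes\Lambda E$. Each carries a trace, namely the product of $\tau$ and the augmentation. Define a Lie algebra $\fg(E)$ by the formula in Lemma~\ref{lem-decomposition}, with these algebras in place of $A_{\alpha(x)}$. Any family of unital trace-preserving morphisms between such algebras, indexed by $X$, induces a Lie algebra morphism. In particular $\fg(E)$ is a functor of $E$, and
\[
\fg(E)=\lgd_\alpha(X)\oplus\fn(E),\qquad\fn(E)=\ker\bigl(\fg(E)\to\fg(0)\bigr).
\]
The Lie algebra $\gl(E)$ acts by derivations on $\Lambda E$, and hence on $\fg(E)$. We denote its action on $\fn(E)$, and on tensor powers of $\fn(E)$, by $\rho$.

Let $h\in\gl(E)$ be an idempotent. The splitting $E=hE\oplus(1-h)E$ grades each of the finite-dimensional factors of $\fn(E)$ by the degree in $hE$. The operator $\rho(h)$ is multiplication by this degree, and $\fn(1-h)$ is the projection onto degree zero. Let $G_h$ be the operator that divides by the degree when it is positive, and vanishes in degree zero. Then
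\begin{equation}\label{eq-green}
1-\fn(1-h)=\rho(h)\,G_h,
\end{equation}
and $G_h$ commutes with the action of the centralizer of $h$.

\begin{lemma}\label{lem-vanishing}
Let $l\ge1$ and $q\ge0$. Every class in $H_q(\gl(E),\fn(E)^{\otimes l})$ maps to zero in $H_q(\gl(E'),\fn(E')^{\otimes l})$ for some $E'=E\oplus E''$.
\end{lemma}

\begin{proof}
Let $\operatorname{diag}\colon\gl(E)\to\gl(E\oplus E)$ be the diagonal embedding. Define maps $i,i'\colon E\to E\oplus E$ and idempotents $h_1,h_2$ on $E\oplus E$ by
\[
i(v)=(v,0),\quad i'(v)=(v,v),\quad h_1(v,w)=(0,w),\quad h_2(v,w)=(w,w).
\]
All four commute with the diagonal action of $\gl(E)$. Since $(1-h_1)i'=i$ and $(1-h_2)i'=0$, formula \eqref{eq-green} gives
\[
\fn(i)=\rho(h_2)\,G_{h_2}\fn(i')-\rho(h_1)\,G_{h_1}\fn(i').
\]
In addition $h_ri=0$, so that $\rho(h_r)\fn(i)=0$ for $r=1,2$. Therefore
\[
\fn(i)^{\otimes l}=\rho(h_2)f_2-\rho(h_1)f_1,\qquad f_r=G_{h_r}\fn(i')\otimes\fn(i)^{\otimes(l-1)}.
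\]
The maps $f_r$ are equivariant with respect to $\operatorname{diag}$. The elements $h_r$ centralize the image of $\operatorname{diag}$, and they act trivially on the homology of $\gl(E\oplus E)$ with any coefficients. It follows that
\begin{equation}\label{eq-diagonal-vanishes}
(\operatorname{diag},\fn(i)^{\otimes l})_*\,z=0\qquad\forall z\in H_q(\gl(E),\fn(E)^{\otimes l}).
\end{equation}

Now argue by induction on $q$. The map in \eqref{eq-diagonal-vanishes} factors through the homology of $\gl(E)\times\gl(E)$, with the second factor acting trivially on the coefficients. The image of $z$ there has the form
\[
z\otimes1+\sum z'\otimes z''\in H_*(\gl(E),\fn(E)^{\otimes l})\otimes H_*(\gl(E)),
\]
with finitely many classes $z'$, all of degree less than $q$. By induction they all vanish once the first copy of $E$ is enlarged to a suitable $E_1$. Then \eqref{eq-diagonal-vanishes} shows that $z$ vanishes over $E_1\oplus E$.
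\end{proof}

\subsection{Elementary matrices and permutations}
Put $\mathcal A=\prod_xA_{\alpha(x)}$. The group $GL_2(\mathcal A)=\prod_xA_{\alpha(x)+1}^\times$ acts on $\lgd(X)$ by conjugation at each point.

\begin{lemma}\label{lem-elementary}
The elementary matrices in $GL_2(\mathcal A)$ fix every element in the image of $H_*(\lgd_\alpha(X))\to H_*(\lgd(X))$.
\end{lemma}

\begin{proof}
Let $\mathfrak p=\varinjlim_r\fg(k^r)\rtimes\gl(k^r)$, and consider the projection
\[
\operatorname{pr}\colon\mathfrak p\longrightarrow\lgd_\alpha(X)\times\gl_\infty(k).
\]
The complex $C_*(\mathfrak p)$ is the total complex of the chains of $\gl_\infty(k)$ with coefficients in $\varinjlim_r\Lambda^*\fg(k^r)$. The kernel of $\operatorname{pr}$ on chains corresponds to the coefficient modules $\Lambda^*\lgd_\alpha(X)\otimes\varinjlim_r\Lambda^l\fn(k^r)$ with $l\ge1$. These have no homology, by Lemma~\ref{lem-vanishing}. So $\operatorname{pr}$ induces an isomorphism in homology.

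Identify $\Lambda k^r=(\Lambda k)^{\otimes r}$ with $(k^2)^{\otimes r}$, so that $\End(\Lambda k^r)=A_r$. Let $\Lambda k^r$ act on itself by left multiplication, and let $\gl(k^r)$ act on it by derivations. Using these actions at every point of $X$, we obtain Lie algebra morphisms $\fg(k^r)\rtimes\gl(k^r)\to\lgd_{\alpha+r}(X)$. They are compatible as $r$ increases, and so they define a morphism $\mathfrak p\to\lgd(X)$.

Let $a\in\mathcal A$, and let $v$ be the generator of $\Lambda k$. The algebra morphisms
\[
b\longmapsto b\otimes1\qquad\text{and}\qquad b\longmapsto b\otimes1+[a_x,b]\otimes v
\]
from $A_{\alpha(x)}$ to $A_{\alpha(x)}\otimes\Lambda k$ induce two morphisms $\lgd_\alpha(X)\to\mathfrak p$. They have the same composition with $\operatorname{pr}$, so they agree in homology. After composition with $\mathfrak p\to\lgd(X)$, the first is the inclusion, and the second is the inclusion followed by conjugation by $1+a\otimes e_{21}$. The matrices $1+a\otimes e_{12}$ are handled by reversing the order of the basis of $\Lambda k$.
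\end{proof}

The copies of $M_2(k)$ from which $\lgd(X)$ is built are indexed by $X\times\N$. An injection of $X\times\N$ into itself over $X$ induces an endomorphism of $\lgd(X)$.

\begin{theorem}\label{thm-permutations}
For every space $X$, each of these endomorphisms induces the identity on $H_*(\lgd(X))$.
\end{theorem}

\begin{proof}
Let $u\in\mathcal A$ satisfy $u^2=1$. Then $u\otimes1=\operatorname{diag}(u,u^{-1})$ is a product of elementary matrices, by Whitehead's lemma. Applying Lemma~\ref{lem-elementary} to $\alpha$ and to all larger functions, we find that conjugation by $u$ is the identity on $H_*(\lgd(X))$.

Every permutation of a finite set is a product of two involutions. So every permutation of $X\times\N$ over $X$ that moves only finitely many points in each fiber acts trivially on homology. On any one $\lgd_\alpha(X)$, the endomorphism in the theorem agrees with such a permutation.
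\end{proof}

\subsection{Spaces over $X$}

\begin{definition}
Let $\cI$ be the category whose objects are the sets $Y$ equipped with a surjection $\pi\colon Y\to X$ with finite fibers, and whose morphisms are the injections over $X$. We give each $Y$ the pseudometric pulled back from $X$.
\end{definition}

This category is essentially small. It is contractible, because the functor $Y\mapsto Y\sqcup X$ receives natural transformations from the identity functor and from a constant functor.

\begin{corollary}\label{cor-invariance}
Every morphism $Y\to Y'$ in $\cI$ induces isomorphisms $H_*(\lgd(Y))\cong H_*(\lgd(Y'))$ and $H_*(P(Y))\cong H_*(P(Y'))$.
\end{corollary}

\begin{proof}
Choose bijections $Y\times\N\cong X\times\N\cong Y'\times\N$ over $X$. They identify both Lie algebras with $\lgd(X)$, and the morphism between them with one of the endomorphisms in Theorem~\ref{thm-permutations}. The second assertion follows from Lemma~\ref{lem-homology-of-p}, since $Y\to Y'$ is a coarse equivalence.
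\end{proof}

\section{Subdivision}\label{sec-subdivision}

The result of this section plays the role of the small simplices theorem in singular homology.

\subsection{Small tensors}
Let $M$ be one of the functors $\lgd$ or $\cC_n^q$ on $\cI$. Each element of $M(Y)$ is represented by a formal sum $\sum_Sm_S$ over finite nonempty sets $S\subseteq Y$ of uniformly bounded diameter. For $\lgd$ this is Lemma~\ref{lem-decomposition}. For a coarse chain, $m_S$ collects the tuples whose set of entries is $S$. All the operations on coarse chains that we use below are $\Omega^*$-linear, so they pass to $\cC_n^q$.

A \emph{clustering} of $Y$ is a partition $\cF$ into blocks of uniformly bounded diameter. Let $\Pi_\cF$ be the projection on $M(Y)$ that retains the terms $m_S$ with $S$ contained in a block. We have
\begin{equation}\label{eq-projections}
\Pi_\cF\Pi_{\cF'}=\Pi_{\cF\wedge\cF'},
\end{equation}
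where $\cF\wedge\cF'$ is the common refinement.

Let $T=M_1\otimes\dots\otimes M_p$ be a tensor product of functors of this kind. The \emph{small} tensors form the subfunctor
\[
T^\sm(Y)=\sum_\cF\Pi_\cF^{\otimes p}\,T(Y).
\]
We write $H_*(\cI;-)$ for the left derived functors of the colimit over $\cI$.

\begin{theorem}\label{thm-subdivision}
$H_*(\cI;T/T^\sm)=0$.
\end{theorem}

\subsection{Weights}
Fix $R>0$, and give $X\times\N$ the pseudometric pulled back from $X$. A \emph{patch} is a nonempty subset $\sigma\subseteq X\times\N$ of diameter at most $R$ that projects injectively to $X$. Consider possibly infinite formal sums $w=\sum_\sigma w(\sigma)\sigma$ of patches, with rational coefficients. The \emph{carrier} of $w$ is the union of the patches that occur in it. We call $w$ a \emph{weight} if its carrier has finite fibers over $X$.

The weights form a rational vector space $\cW$. The group $\Sigma$ of permutations of $X\times\N$ over $X$ that move finitely many points in each fiber acts on $\cW$. In this subsection tensor products are over $\Q$. Call $w_1\otimes\dots\otimes w_p$ \emph{small} if there is a clustering of $X\times\N$ such that every patch occurring in any $w_j$ lies in a block. Write $\equiv$ for equality in the coinvariants of the diagonal action of $\Sigma$.

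\begin{lemma}\label{lem-weights}
Every element of $\cW^{\otimes p}$ is congruent to a finite sum of small tensors.
\end{lemma}

\begin{proof}
We use induction on $p\ge1$. Let $w=w_1\otimes\dots\otimes w_p$.

\emph{Step 1.} Call $w$ \emph{split} if its factors can be divided into two nonempty groups, $w'$ and $w''$, with disjoint carriers. This does not happen when $p=1$. If $w$ is split, choose a partition $X\times\N=Z'\sqcup Z''$ into sets with infinite fibers that contain the two carriers. Each of $Z'$ and $Z''$ is a copy of $X\times\N$. Apply the inductive hypothesis to $w'$ within $Z'$, and then to $w''$ within $Z''$. The permutations used in one set fix all weights carried by the other. A product of small tensors with disjoint carriers is small, so the lemma holds for split tensors.

\emph{Step 2.} The \emph{height} of a point $z$ relative to $x\in X$ is the integer part of $\dist(x,z)/R$. The height of a patch is the least height of its points. The points of a patch of height $r$ have height $r$ or $r+1$.

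Measure heights from a fixed point of $X$. By multilinearity, we may assume that for each $j$ the heights of the patches in $w_j$ lie in a single residue class modulo $2p+1$. Then some residue class contains the height of no point of any carrier. Cutting $X$ at the heights in this class, we obtain a partition of $X$ into finite sets $X_n$, such that each patch in each $w_j$ lies over a single $X_n$.

\emph{Step 3.} Let $L_n$ be the part of the union of the carriers that lies over $X_n$. For each $x\in X_n$, choose a copy $L_n^x$ of $L_n$ inside $X_n\times\N$, identified with $L_n$ over $X_n$. Choose these copies to be disjoint from one another and from $L_n$. For a patch $\sigma\subseteq L_n$, let $\sigma^x$ be its copy in $L^x_n$, and choose a point $x(\sigma)$ in its projection to $X$. Define weights
\[
\hat w_j=w_j+\sum_n\sum_{\sigma\subseteq L_n}\sum_{x\in X_n}w_j(\sigma)\,\sigma^x,
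\qquad
\tilde w_1=\sum_\sigma w_1(\sigma)\,\sigma^{x(\sigma)}.
\]
Let $g\in\Sigma$ cyclically permute $L_n$ and its copies, for every $n$. Then $g\hat w_j=\hat w_j$. Moreover $\sigma^{x(\sigma)}=g^{r(\sigma)}\sigma$ for some $r(\sigma)\ge1$, so that
\[
\tilde w_1-w_1=(g-1)\sum_\sigma w_1(\sigma)\,(1+g+\dots+g^{r(\sigma)-1})\,\sigma.
\]
It follows that
\begin{equation}\label{eq-spread}
w_1\otimes\hat w_2\otimes\dots\otimes\hat w_p\equiv\tilde w_1\otimes\hat w_2\otimes\dots\otimes\hat w_p.
\end{equation}
The weights $\hat w_j-w_j$ are carried outside $\bigcup_nL_n$. So the left side of \eqref{eq-spread} is the sum of $w$ and finitely many split tensors.

\emph{Step 4.} It remains to treat the right side. Now measure heights in $L_n^x$ relative to $x$, and give the points of $L_n$ infinite height. All the patches in $\tilde w_1$ have height zero. Write each $\hat w_j$ as the sum of its parts of heights $0,1,\dots,2p-1$ and a \emph{far} part, of height at least $2p$. Expand the right side of \eqref{eq-spread} accordingly, into finitely many terms.

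A term with no far factor is small. For the clustering, take the points of height at most $2p$ in each $L_n^x$ as one block, and take all other blocks to be singletons.

In a term with a far factor, there are at most $p-1$ factors that are not far. Each of them, if its patches have height $r$, rules out the two heights $r$ and $r+1$. Height $0$ is ruled out by the first factor. So some $c\in\{1,\dots,2p-1\}$ is not ruled out. Each factor is then carried entirely below height $c$ or entirely above it. The first factor is below and the far factor is above, so the term is split. Step~1 now completes the proof.
\end{proof}

\subsection{Weights as operations}

\begin{proof}[Proof of Theorem~\ref{thm-subdivision}]
Let $M_R\subseteq M$ be the image of the projection that retains the terms with $\diam S\le R$. Define $T_R$ and $T_R^\sm$ from the $M_{j,R}$ as before. Since $T/T^\sm$ is the direct limit of the functors $G=T_R/T_R^\sm$, it suffices to show that $H_*(\cI;G)=0$.

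Let $e\in\cW$ be the sum of all the patches in $X\times\{0\}$. By Lemma~\ref{lem-weights},
\begin{equation}\label{eq-subdivision}
e^{\otimes p}=t+\sum_r(g_r-1)u_r,
\end{equation}
where the sum is finite, $g_r\in\Sigma$, $u_r\in\cW^{\otimes p}$, and $t$ is a finite sum of small tensors. Choose $L\subseteq X\times\N$, with finite fibers, that contains all the carriers involved and all the points moved by the $g_r$. Define an endofunctor of $\cI$ by $\Psi(Y)=Y\times_XL$.

Suppose that $S\subseteq Y$ and a patch $\sigma\subseteq L$ have the same image in $X$. Then $\sigma$ determines an injection $S\to\Psi(Y)$, and we write $\sigma_*m_S$ for the image of a term $m_S$ under it. A weight $w$ carried by $L$ defines a natural transformation
\[
M_R(Y)\longrightarrow M_R(\Psi(Y)),\qquad
\sum_Sm_S\longmapsto\sum_S\ \sum_{\pi(\sigma)=\pi(S)}w(\sigma)\,\sigma_*m_S.
\]
So a tensor $u$ of $p$ such weights defines a natural transformation $T_R\to T_R\circ\Psi$. It preserves small tensors, because a clustering of $Y$ pulls back to a clustering of $\Psi(Y)$. We obtain an endomorphism
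\[
[u]\colon H_*(\cI;G)\stackrel{u}\longrightarrow H_*(\cI;G\circ\Psi)\stackrel{\Psi_*}\longrightarrow H_*(\cI;G),
\]
which depends linearly on $u$.

Recall that a natural transformation $\nu\colon\Psi_1\to\Psi_2$ between endofunctors of $\cI$ gives the identity $\Psi_{2*}\circ G(\nu)=\Psi_{1*}$ in homology. Applied to the automorphism of $\Psi$ induced by $g_r$, this shows that $[g_ru_r]=[u_r]$. The operation $e^{\otimes p}$ is induced by the natural inclusion $Y=Y\times_X(X\times\{0\})\to\Psi(Y)$, and so $[e^{\otimes p}]$ is the identity. Finally, a small tensor of weights maps all of $T_R$ into $T_R^\sm\circ\Psi$, because a clustering of $L$ also pulls back to a clustering of $\Psi(Y)$. Hence $[t]=0$. By \eqref{eq-subdivision}, the identity map of $H_*(\cI;G)$ is zero.
\end{proof}

\section{The homology of locally generated derivations}

We can now assemble the preceding results.

\subsection{The main theorem}

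\begin{theorem}\label{thm-main}
Let $X$ be a proper discrete metric space, and let $k$ be a field of characteristic zero. The character map induces an isomorphism of coalgebras
\[
H_*(\lgd(X),k)\stackrel\cong\longrightarrow\Sym\bigl(H_*(P(X))\bigr).
\]
In particular, in the notation of \eqref{eq-hc},
\[
\Prim\bigl(H_p(\lgd(X),k)\bigr)\cong\bigoplus_{\substack{n\ge0,\ j\ge1\\ n+j=p-1}}HC_j(\cD_n(X)).
\]
\end{theorem}

\begin{proof}
For $Y\in\cI$, let $K(Y)$ be the mapping cone of the character map of $Y$. In view of Lemma~\ref{lem-homology-of-p}, we must show that $K(X)$ is acyclic.

Let $\cF$ be a clustering of $Y$. Then $\Pi_\cF\lgd(Y)$ is a Lie subalgebra. By enumerating the copies of $M_2(k)$ over each block, we may identify it with the Lie algebra $\mathfrak s(\cF)$ of Section~\ref{sec-products}. The support of a connected monomial from this subalgebra lies in a single block. So $\phi$ maps $C_*(\mathfrak s(\cF))$ into the subcomplex $\Pi_\cF P(Y)$. The augmentations of the blocks define a map
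\[
\varepsilon\colon\Pi_\cF P(Y)\longrightarrow\bigoplus_{m\ge2}\cE(\cF)\langle m\rangle,
\]
and the contractions $s_U$ of Section~\ref{sec-lifting} show that it is a homotopy equivalence. By Lemma~\ref{lem-phi}, $\varepsilon\phi=(c_m)_{m\ge2}$. It follows from Theorem~\ref{thm-products} that the mapping cone $K_\cF\subseteq K(Y)$ of
\[
\Phi\colon C_*(\Pi_\cF\lgd(Y))\longrightarrow\Sym(\Pi_\cF P(Y))
\]
is acyclic.

As a graded vector space, $K_\cF$ is the image of the projection on $K(Y)$ induced by $\Pi_\cF$. So \eqref{eq-projections} implies that
\[
(K_{\cF_1}+\dots+K_{\cF_r})\cap K_\cF=K_{\cF_1\wedge\cF}+\dots+K_{\cF_r\wedge\cF}.
\]
By the Mayer--Vietoris sequence and induction on $r$, every finite sum of the complexes $K_\cF$ is acyclic. Hence so is $K^\sm(Y)=\sum_\cF K_\cF$.

In each degree, the functor $K/K^\sm$ is a direct sum of direct summands of functors of the form $T/T^\sm$. By Theorem~\ref{thm-subdivision} its hyperhomology over $\cI$ vanishes. The same is true of the acyclic complex $K^\sm$, and therefore of $K$. So the first-quadrant spectral sequence
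\[
E^2_{r,q}=H_r\bigl(\cI;H_q(K)\bigr)
\]
converges to zero. By Corollary~\ref{cor-invariance}, the functor $H_q(K)$ takes every morphism to an isomorphism. Since $\cI$ is contractible, $E^2_{r,q}=0$ for $r>0$, and $E^2_{0,q}=H_q(K(X))$. Therefore $H_q(K(X))=0$ for all $q$.
\end{proof}

\subsection{Comparison with coarse homology}
Projecting $P(X)$ onto the forms of degree zero, we obtain from $\phi$ the map
\[
\chi\colon\Prim\bigl(H_p(\lgd(X),k)\bigr)\longrightarrow\bigoplus_{m\ge2}HX_{p-2m+1}(X;k)
\]
of the introduction. In terms of Theorem~\ref{thm-main}, $\chi$ is the inclusion $H^0(\cD_n(X))\subseteq HX_n(X;k)$ on the last summand of $HC_j(\cD_n(X))$ for each even $j$. It is zero on all the other summands. So $\chi$ is an isomorphism whenever $\cD_n^q(X)=0$ for all $n$ and all $q>0$.

\begin{theorem}\label{thm-comparison}
Let $X$ be a proper discrete metric space.
\begin{enumerate}[\rm (i)]
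\item If $k$ has finite transcendence degree over $\Q$, or if every $HX_n(X;k)$ has at most countable dimension over $k$, then $\chi$ is an isomorphism in all degrees.
\item If $k$ has infinite transcendence degree and $HX_n(X;k)$ has uncountable dimension, then $\chi$ is not injective in degree $p=n+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $k$ has finite transcendence degree, then $\Omega^*$ is finite-dimensional over $k$. So $HX_n(X;\Omega^*)=\Omega^*\otimes HX_n(X;k)$, and $\cD_n^q(X)=0$ for $q>0$.

For the rest, fix $n$ and use \eqref{eq-hx-as-limit}, with $R$ running through the integers. There are two cases.

Suppose first that for every $R$, some restriction map $H^n_r\to H^n_R$ with $r\ge R$ has finite rank. Then $HX_n(X;V)=V\otimes_\Q HX_n(X;\Q)$ for all $V$, and $HX_n(X;k)$ has at most countable dimension. Again $\cD_n^q(X)=0$ for $q>0$.

Otherwise, there is an $R$ for which the images of all the maps $H^n_r\to H^n_R$ are infinite-dimensional. These images decrease with $r$. Choose linearly independent elements $u_r\in H^n_R$, for $r\ge R$, with $u_r$ in the image of $H_r^n$. A linear map $H^n_R\to k$ may be prescribed arbitrarily on the $u_r$. If it represents zero in $HX_n(X;k)$, then it vanishes on all but finitely many of them. So $HX_n(X;k)$ has $\prod_\N k/\bigoplus_\N k$ as a subquotient, and its dimension is uncountable. This proves (i), and shows that under the hypotheses of (ii) we are in the second case.

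To prove (ii), choose algebraically independent elements $a_r,b_r\in k$, for $r\ge R$, and a linear map $\omega\colon H^n_R\to\Omega^1$ with $\omega(u_r)=a_r\,db_r$. We claim that $\omega$ is nonzero in $HC_1(\cD_n(X))=\cD^1_n(X)/d\cD_n^0(X)$. If it were zero, then on some $H^n_r$ we would have
\[
\omega=d\circ f+\sum_{l=1}^Ng_l\,dt_l,
\]
with $t_l\in k$ and with $\Q$-linear maps $f,g_l\colon H^n_r\to k$. Let $V$ be the $k$-span of the $dt_l$. For $s\ge r$, evaluate this identity on a preimage of $u_s$ and apply $d$. We find that $da_s\wedge db_s\in V\wedge\Omega^1$. So the plane spanned by $da_s$ and $db_s$ has nonzero intersection with $V$, for every $s\ge r$. This is impossible, because these planes are linearly independent and $V$ is finite-dimensional. The claim follows, and $\chi$ vanishes on the summand $HC_1(\cD_n(X))$.
\end{proof}

\subsection{Examples}
We return to $k=\C$. We shall use the standard fact that the coarse homology of a uniformly contractible simplicial complex of bounded geometry is its locally finite homology; see \cite{HR95}.

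\begin{example}
Let $X$ be the fundamental group of a closed aspherical smooth $n$-manifold, with a word metric. By Poincar\'e duality on the universal cover, $HX_*(X;\C)$ is $\C$ in degree $n$ and zero in other degrees. So $\Prim(H_p(\lgd(X),\C))$ is $\C$ for $p=n+3,n+5,\dots$, and zero otherwise. The case of the torus is the theorem of \cite{HK26}.
\end{example}

\begin{example}
Let $X$ be the free group on two generators. Its Cayley graph is a tree with infinitely many ends. So $HX_1(X;V)\cong\prod_\N V$, and the other coarse homology groups vanish. By Theorems~\ref{thm-main} and~\ref{thm-comparison}, the homology of $\lgd(X)$ is zero in degrees one and two, while
\[
H_3(\lgd(X),\C)\cong\cE^1(\N)/d\cE^0(\N)\ne0.
\]
\end{example}

\begin{example}
For every $X$, Theorem~\ref{thm-main} shows that $\lgd(X)$ is perfect, and that $H_2(\lgd(X),\C)=\cD_0^1(X)/d\cD_0^0(X)$. By the proof of Theorem~\ref{thm-comparison}, $\lgd(X)$ has a nontrivial central extension if and only if $HX_0(X;\C)$ has uncountable dimension. This is the case for the set of squares in $\Z$.
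\end{example}

\end{document}
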